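\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\exn}{ex}
\newcommand{\Z}{\mathbb{Z}}

\title[Sidorenko's Inequality]{Sidorenko's Inequality for Square Complexes and Distributive Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the $1$-skeleton of every finite $\CAT(0)$ square complex satisfies Sidorenko's inequality. Unless it is a tree, such a graph is also forcing and has Tur\'an number $\Theta(n^{3/2})$. The first two statements hold more generally for semiframes, a class of modular graphs. By resampling whole paths in place of single vertices, we also prove them for the covering graphs of all finite distributive lattices of dimension at most three.
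\end{abstract}

\maketitle

Sidorenko \cite{Sid} and, in another form, Erd\H{o}s and Simonovits conjectured that the density of a bipartite graph $H$, among graphs of given edge density, is asymptotically smallest in a random graph. The forcing conjecture adds that only quasirandom graphs approach this minimum when $H$ has a cycle \cite{CFS}. Both conjectures were recently disproved \cite{OAI}, which leaves the problem of determining the graphs for which they hold. Sidorenko's inequality is known for trees and even cycles \cite{Sid}, hypercubes \cite{Hat}, graphs with a vertex complete to the other side \cite{CFS}, tree-arrangeable graphs and Cartesian products of trees \cite{KLL}, and several classes defined by recursive gluing \cite{Sze,CKLL}.

Trees, hypercubes and products of trees are \emph{median graphs}, that is, $1$-skeleta of $\CAT(0)$ cube complexes \cite{Che}. The proofs for hypercubes and products rely on reflection symmetry or on a product decomposition, and a typical median graph has neither. In this paper we show that in dimension two nonpositive curvature is enough. Our argument applies to the \emph{semiframes} of Karzanov \cite{Kar}, which are the modular graphs with no induced $6$-cycle and no induced $K_{3,3}$ minus an edge. They include the graphs of all simply connected polyominoes and of all quadrangulated discs whose interior vertices have degree at least four.

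We prove three theorems.

\begin{mainthm}[Theorem~\ref{thm:semiframe}]
Every finite semiframe satisfies Sidorenko's inequality, and is forcing if it is not a tree. In particular, this holds for the $1$-skeleton of every finite $\CAT(0)$ square complex.
\end{mainthm}

We use the entropy method, in which one builds a random homomorphism out of branching random walks and conditionally independent copies. It is due to Kopparty and Rossman \cite{KR}, Li and Szegedy \cite{LS}, Szegedy \cite{Sze} and Conlon, Kim, Lee and Lee \cite{CKLL}. The difficulty in applying it is to arrange that the required marginal distributions agree. We choose the images of the vertices in order of distance from a root. Two consecutive spheres about the root may span a graph with many cycles, but we show that within any one metric interval they span a tree. This is what controls the marginals.

The same random homomorphism bears on the conjecture of Erd\H{o}s \cite{Erd} that $r$-degenerate bipartite graphs have Tur\'an number $O(n^{2-1/r})$.

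\begin{mainthm}[Corollary~\ref{cor:turan}]
If $H$ is the $1$-skeleton of a finite $\CAT(0)$ square complex, then $\exn(n,H)\le v(H)\,n^{3/2}$. The exponent is best possible unless $H$ is a tree.
\end{mainthm}

The exponent $3/2$ was obtained for the product of a tree and a path by Brada\v{c}, Janzer, Sudakov and Tomon \cite{BJST}. Gao, Janzer, Liu and Xu \cite{GJLX} gave a short proof for grids by replacing the vertices of a path one at a time. The closest earlier result is that of Wang and Yang \cite{WY}, who prove an embedding theorem for graphs built from trees by star-flips and deduce the bound for products of two trees. The idea of replacing one vertex of a path or tree belongs to these works. What we add is that the geometry of a semiframe always supplies the necessary replacements, including when the graph lies in no product of two trees.

Replacing single vertices does not produce a $3$-cube. By also replacing paths we obtain a result in dimension three.

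\begin{mainthm}[Theorem~\ref{thm:lattice}]
The covering graph of a finite distributive lattice of dimension at most three satisfies Sidorenko's inequality, and is forcing if the lattice is not a chain.
\end{mainthm}

We do not decide whether all median graphs satisfy Sidorenko's inequality. Our results leave open both general $\CAT(0)$ cube complexes of dimension three and distributive lattices of dimension four.

\subsection{Structure of the Paper}

Section~\ref{sec:walks} recalls branching random walks and isolates an entropy bound which implies both Sidorenko's inequality and the forcing property. Section~\ref{sec:semi} describes the intervals of semiframes and proves Theorems~A and~B. Section~\ref{sec:lattice}, which is independent of Section~\ref{sec:semi}, proves Theorem~C.

\subsection{Basic Definitions}

A graph $H$ has $v(H)$ vertices and $e(H)$ edges. If $H$ is connected we put $c(H)=e(H)-v(H)+1$. The \emph{density} $t(H,G)$ is the probability that a uniformly random map $V(H)\to V(G)$ is a homomorphism. The graph $H$ satisfies \emph{Sidorenko's inequality} if
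\[t(H,G)\ge t(K_2,G)^{e(H)}\]
for every graph $G$. It is \emph{forcing} if, for each $0<q<1$, every sequence of graphs $G_i$ of increasing order with $t(K_2,G_i)\to q$ and $t(H,G_i)\to q^{e(H)}$ is quasirandom. By Chung, Graham and Wilson \cite{CGW}, the last condition is equivalent to $t(C_4,G_i)\to q^4$. The \emph{Tur\'an number} $\exn(n,H)$ is the largest number of edges of an $n$-vertex graph with no subgraph isomorphic to $H$.

The \emph{interval} $I(x,y)$ is the set of vertices lying on shortest paths from $x$ to $y$. A \emph{median} of $x$, $y$ and $z$ is a vertex of $I(x,y)\cap I(y,z)\cap I(z,x)$. A connected graph is \emph{modular} if any three vertices have a median, and \emph{median} if the median is always unique. Modular graphs are bipartite, because the ends of an edge have no median with a vertex equidistant from them.

We write $\Ent$ for Shannon entropy. We use the chain rule, the fact that conditioning does not increase entropy, and the bound $\Ent(X)\le\log N$ for a variable with $N$ possible values. The \emph{mutual information} $\Ent(X)+\Ent(Y)-\Ent(X,Y)$ is nonnegative, and does not increase when $X$ and $Y$ are replaced by functions of $X$ and of $Y$.

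\subsection{Conventions}

Graphs are finite and simple. The letter $G$ denotes a target graph with $n$ vertices and $m\ge1$ edges, Sidorenko's inequality being trivial when $m=0$. We put $p=t(K_2,G)=2m/n^2$ and write $d(a)$ for the degree of $a\in V(G)$. Random maps to $G$ take values among its nonisolated vertices. A set of vertices of a graph is identified with the subgraph it induces.

\section{Branching Random Walks}\label{sec:walks}

This section contains the probabilistic preliminaries. Section~\ref{ssec:trees} is standard; see \cite{Sze,CKLL}. In Section~\ref{ssec:entropy} we state the entropy bound to be proved in the rest of the paper and derive its consequences.

\subsection{Trees and Stars}\label{ssec:trees}

For a tree $T$, the \emph{branching random walk} is the measure on homomorphisms $\phi\colon T\to G$ given by
\[\mu_T(\phi)=\frac1{2m}\prod_{x\in V(T)}d(\phi(x))^{1-\deg_T(x)}.\]
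For a single vertex this is the stationary distribution $\pi(a)=d(a)/2m$. If $k\ge1$ and the vertices $b_1,\dots,b_k$ of $G$, not necessarily distinct, have a common neighbour, let
\[\kappa(\,\cdot\mid b_1,\dots,b_k)\]
be the distribution on their common neighbours that gives $a$ a probability proportional to $d(a)^{1-k}$.

\begin{lem}\label{lem:tree}
Let $T$ be a tree.
\begin{enumerate}
\item The measure $\mu_T$ is a probability measure, and its marginal on any subtree $S$ is $\mu_S$.
\item Suppose that $T$ has an edge and let $A$ be one side of its bipartition. Under $\mu_T$, given the values of $\phi$ outside $A$, the values $\phi(x)$ for $x\in A$ are independent. The law of $\phi(x)$ is $\kappa$ applied to the images of the neighbours of $x$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $x$ be a leaf with neighbour $y$. Summing over the $d(\phi(y))$ possible images of $x$ turns $\mu_T$ into $\mu_{T-x}$. Any subtree, and in particular a single vertex, is reached by deleting leaves. This proves (1). Once the values outside $A$ are fixed, $\mu_T$ is proportional to a product over $x\in A$ of the weights defining $\kappa$. This proves (2).
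\end{proof}

Let $(Y_1,X,Y_2)$ be the branching random walk on a path with two edges. Define
\[h=\Ent(X),\qquad \delta=2h-\Ent(X,Y_1),\qquad \iota=2h-\Ent(Y_1,Y_2).\]
All three variables have law $\pi$, and $(X,Y_1)$ is a uniformly random oriented edge. Thus $h\le\log n$, $\delta=2h-\log 2m$ and $\iota\ge0$.

\begin{lem}\label{lem:star}
Let $X$ be the centre and $Y_1,\dots,Y_k$ the leaves of the branching random walk on a star with $k\ge1$ edges. Then
\[\Ent(X\mid Y_1,\dots,Y_k)\ge h-k\delta+(k-1)\iota,\]
with equality if $k\le2$.
\end{lem}
\begin{proof}
The leaves are independent given $X$, so $\Ent(X,Y_1,\dots,Y_k)=h+k(h-\delta)$. On the other hand,
\[\Ent(Y_1,\dots,Y_k)\le \Ent(Y_1)+\sum_{i=2}^k\Ent(Y_i\mid Y_1)=h+(k-1)(h-\iota),\]
with equality if $k\le2$. Subtracting gives the result.
\end{proof}

\subsection{The Entropy Property}\label{ssec:entropy}

For a connected graph $H$ put
\[\beta(H)=v(H)h-e(H)\delta+c(H)\iota.\]
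Adding a vertex with $k\ge1$ neighbours increases $\beta$ by exactly the lower bound in Lemma~\ref{lem:star}.

\begin{defn}
A connected graph $H$ has the \emph{entropy property} if for every $G$ there is a random homomorphism $\phi\colon H\to G$ with $\Ent(\phi)\ge\beta(H)$.
\end{defn}

\begin{prop}\label{prop:entropy}
A graph $H$ with the entropy property satisfies Sidorenko's inequality. If $H$ has a cycle, then it is forcing.
\end{prop}
\begin{proof}
We may assume that $H$ has an edge. The number of homomorphisms from $H$ to $G$ is at least $\exp\beta(H)$. Since $\delta=-\log p-2(\log n-h)$, this gives
\begin{equation}\label{eq:main}
\log t(H,G)\ge e(H)\log p+\bigl(2e(H)-v(H)\bigr)(\log n-h)+c(H)\iota.
\end{equation}
The last two terms are nonnegative, which proves Sidorenko's inequality.

If $H$ has a cycle, then $2e(H)-v(H)$ and $c(H)$ are positive. Consider a sequence of targets with $p\to q>0$ and $t(H,G)\to q^{e(H)}$. By \eqref{eq:main}, both $\log n-h$ and $\iota$ tend to zero. The relative entropies of $X$ and of $(Y_1,Y_2)$ with respect to the uniform distributions are $\log n-h$ and $2(\log n-h)+\iota$. By Pinsker's inequality, the $\ell^1$-distances of both laws from the uniform ones tend to zero.

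Let $d(a,b)$ be the number of common neighbours of $a$ and $b$, and let $P(a,b)$ be the probability that $(Y_1,Y_2)=(a,b)$. Each common neighbour $w$ contributes $1/(2m\,d(w))$ to $P(a,b)$. Summing over nonisolated $w$ and using $n\pi(w)\le1/p$, we obtain
\[\sum_{a,b}\Bigl|P(a,b)-\frac{d(a,b)}{p^2n^3}\Bigr|
\le\sum_w\frac{d(w)^2}{2m}\Bigl|\frac1{d(w)}-\frac1{pn}\Bigr|
\le\frac1p\sum_w\Bigl|\pi(w)-\frac1n\Bigr|\longrightarrow0.\]
Hence the average of $|d(a,b)/n-p^2|$ over all pairs $(a,b)$ tends to zero. The numbers $d(a,b)/n$ lie in $[0,1]$ and the average of their squares is $t(C_4,G)$. Therefore $t(C_4,G)\to q^4$.
\end{proof}

\section{Semiframes}\label{sec:semi}

We now turn to the graphs of Theorem~A. After some examples, Section~\ref{ssec:intervals} shows that an interval in a semiframe is swept out by a sequence of trees. Section~\ref{ssec:random} uses these trees to analyse a random homomorphism, and Section~\ref{ssec:turan} shows that this homomorphism can be injective when the target has enough edges.

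Let $K_{3,3}^-$ denote $K_{3,3}$ with one edge removed.

\begin{defn}
A \emph{semiframe} is a modular graph with no induced $6$-cycle and no induced $K_{3,3}^-$.
\end{defn}

By a theorem of Bandelt \cite{Ban}, which we shall not need, the modular graphs with no induced $6$-cycle are the connected graphs all of whose isometric cycles have length four.

\subsection{Examples}

Complete bipartite graphs are semiframes. Our main examples are the following.

\begin{ex}\label{ex:cat}
The $1$-skeleta of $\CAT(0)$ square complexes are the median graphs containing no $3$-cube \cite{Che}. Such a graph contains no $K_{2,3}$, since the three vertices on the larger side would have two medians. So it contains no $K_{3,3}^-$. If $x_1,\dots,x_6$ were an induced cycle, then the medians of $x_1,x_3,x_5$ and of $x_2,x_4,x_6$ would lie off the cycle and would complete it to a $3$-cube. Thus these graphs are semiframes.
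\end{ex}

\begin{ex}
A quadrangulated disc whose interior vertices have degree at least four is a $\CAT(0)$ square complex. If some interior vertex has odd degree, then its graph is not a subgraph of a product of two trees. Indeed, consecutive edges of a $4$-cycle in such a product belong to different factors, so the factors would have to alternate around that vertex.
\end{ex}

\subsection{Intervals in Semiframes}\label{ssec:intervals}

Fix vertices $o$ and $z$ at distance $\ell\ge1$ in a semiframe. Let $L_k$ be the set of vertices of $I(o,z)$ at distance $k$ from $o$. Exchanging $o$ and $z$ reverses the order of these \emph{levels}.

Bandelt \cite{Ban} proved that a modular graph with no induced $6$-cycle can be dismantled by deleting vertices whose neighbours are all adjacent to some other vertex. Hoda \cite{Hod} finds that other vertex two steps closer to a root, by breadth-first search. The next lemma is a two-sided form of this domination, available when $K_{3,3}^-$ is excluded.

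\begin{lem}\label{lem:partners}
Let $x,y\in L_k$ be distinct vertices with a common neighbour. Then they have exactly one common neighbour $w$ in $L_{k-1}$ and exactly one common neighbour $v$ in $L_{k+1}$. Moreover, $w$ and $v$ have the same neighbours in $L_k$.
\end{lem}
\begin{proof}
The vertices $x$ and $y$ are at distance two and are equidistant from $o$. So a median $w$ of $x,y,o$ is a common neighbour of $x$ and $y$ lying in $L_{k-1}$. Likewise a median $v$ of $x,y,z$ is a common neighbour lying in $L_{k+1}$. This proves existence, for all such pairs at all levels.

Suppose that $w'\ne w$ is another common neighbour of $x$ and $y$ in $L_{k-1}$. Then $w$ and $w'$ have a common neighbour $u\in L_{k-2}$. Every edge between $\{u,x,y\}$ and $\{w,w',v\}$ is present except $uv$, whose ends are three levels apart. This is an induced $K_{3,3}^-$. Hence $w$ is unique, and by symmetry so is $v$.

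Suppose that $s\in L_k$ is adjacent to $v$ but not to $w$. Let $w_x\in L_{k-1}$ be the common neighbour of $x$ and $s$, and let $w_y\in L_{k-1}$ be that of $y$ and $s$. Both differ from $w$. By the uniqueness of $w$, the vertex $w_x$ is not adjacent to $y$ and $w_y$ is not adjacent to $x$. In particular $w_x\ne w_y$, and
\[x,\ w,\ y,\ w_y,\ s,\ w_x\]
is an induced $6$-cycle, a contradiction. So every neighbour of $v$ in $L_k$ is adjacent to $w$. The converse follows by symmetry.
\end{proof}

For $1\le k\le\ell$ let $T_k$ be the subgraph induced by $L_{k-1}\cup L_k$.

\begin{prop}\label{prop:sweep}
Every $T_k$ is a tree. For $1\le k<\ell$ there are subtrees $S^-\subset T_k$ and $S^+\subset T_{k+1}$, both containing $L_k$, and an isomorphism $S^-\to S^+$ which is the identity on $L_k$.
\end{prop}
\begin{proof}
Every vertex of $L_{k-1}\cup L_{k+1}$ has a neighbour in $L_k$. Delete those with exactly one such neighbour, and let $S^-$ and $S^+$ be what remains of $T_k$ and $T_{k+1}$. By Lemma~\ref{lem:partners}, each remaining vertex of $L_{k-1}$ has the same neighbours in $L_k$ as exactly one vertex of $L_{k+1}$, and conversely. This defines the isomorphism.

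The graph $T_1$ is a star. If $T_k$ is a tree, then so is $S^-$, which is obtained from it by deleting leaves. Then $S^+$ is a tree, and so is $T_{k+1}$, which is obtained from $S^+$ by attaching leaves.
\end{proof}

\subsection{A Random Homomorphism}\label{ssec:random}

Let $H$ be a semiframe with a root $o$. For $v\ne o$ let $D(v)$ be the nonempty set of neighbours of $v$ that are closer to $o$. List the vertices in order of nondecreasing distance from $o$. Since $H$ is bipartite, $D(v)$ is exactly the set of neighbours that precede $v$.

Choose $\phi(o)$ according to $\pi$. Given the images of all vertices preceding $v$, choose $\phi(v)$ according to
\[\kappa\bigl(\,\cdot\mid(\phi(x))_{x\in D(v)}\bigr).\]
If these images have no common neighbour, give $\phi(v)$ some fixed value. The next lemma shows that this happens with probability zero.

\begin{lem}\label{lem:marginal}
For every $z\ne o$, the restriction of $\phi$ to the star $\{z\}\cup D(z)$ is a branching random walk. In particular, $\phi$ is almost surely a homomorphism.
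\end{lem}
\begin{proof}
We use the notation of Section~\ref{ssec:intervals} for the interval $I(o,z)$, and show by induction that $\phi|_{T_k}$ has law $\mu_{T_k}$. For $k=1$ this holds because the vertices of $L_1$ are sent to independent uniform neighbours of $\phi(o)$.

Suppose that it holds for some $k<\ell$. By Proposition~\ref{prop:sweep} and Lemma~\ref{lem:tree}(1), the measures
\[\mu_{T_k},\quad\mu_{S^-},\quad\mu_{S^+},\quad\mu_{T_{k+1}}\]
all have the same marginal on $L_k$. So $\phi|_{L_k}$ has the law prescribed by $\mu_{T_{k+1}}$.

If $v\in L_{k+1}$, then every vertex of $D(v)$ lies in $I(o,z)$. Thus $D(v)$ is the set of neighbours of $v$ in $T_{k+1}$. By construction, given the images of all vertices within distance $k$ of $o$, the images of the vertices of $L_{k+1}$ are independent, and their laws depend only on $\phi|_{L_k}$. These are the conditional laws described in Lemma~\ref{lem:tree}(2). Hence $\phi|_{T_{k+1}}$ has law $\mu_{T_{k+1}}$.

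Finally, $T_\ell$ is the star $\{z\}\cup D(z)$, and every edge of $H$ belongs to a star of this form.
\end{proof}

\begin{thm}\label{thm:semiframe}
Every semiframe has the entropy property. Hence it satisfies Sidorenko's inequality, and is forcing if it is not a tree.
\end{thm}
\begin{proof}
The conditional law of $\phi(v)$ given the preceding values depends only on $\phi|_{D(v)}$. So the chain rule and Lemmas~\ref{lem:marginal} and~\ref{lem:star} give
\begin{align*}
\Ent(\phi)&=h+\sum_{v\ne o}\Ent\bigl(\phi(v)\bigm|\phi|_{D(v)}\bigr)\\
&\ge h+\sum_{v\ne o}\bigl(h-|D(v)|\delta+(|D(v)|-1)\iota\bigr).
\end{align*}
As $\sum_{v\ne o}|D(v)|=e(H)$, the last expression is $\beta(H)$. Now apply Proposition~\ref{prop:entropy}.
\end{proof}

\subsection{Tur\'an Numbers}\label{ssec:turan}

Lemma~\ref{lem:marginal} also bounds the probability that two vertices have the same image.

\begin{thm}\label{thm:turan}
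Let $H$ be a rooted semiframe with at least one edge, and suppose that $|D(v)|\le r$ for all $v\ne o$. Then $\exn(N,H)\le v(H)^{2/r}N^{2-1/r}$ for all $N$.
\end{thm}
\begin{proof}
Put $d_0=v(H)^{2/r}N^{1-1/r}$. From a graph with $N$ vertices and more than $d_0N$ edges, repeatedly delete vertices of degree less than $d_0$. This leaves a nonempty graph $G$ with $n\le N$ vertices and minimum degree at least $d_0$. In particular $d_0\le n$ and $2m\ge nd_0$.

Let $\phi\colon H\to G$ be the random homomorphism above. Suppose that $u$ precedes $v$, put $k=|D(v)|$, and let $\mu$ be the branching random walk on a star with $k$ edges. Given the values preceding $v$, the probability that $\phi(v)=\phi(u)$ is at most $\max_a\kappa(a\mid\phi|_{D(v)})$. Taking expectations with the help of Lemma~\ref{lem:marginal}, we get
\[\mathbb P\bigl(\phi(v)=\phi(u)\bigr)\le\sum_{b\in V(G)^k}\max_a\mu(a,b)
\le\frac{n^k}{2m\,d_0^{k-1}}\le\frac{n^{k-1}}{d_0^k}\le\frac{n^{r-1}}{d_0^r}\le\frac1{v(H)^2}.\]
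Summing over all pairs shows that $\phi$ is injective with probability greater than $1/2$.
\end{proof}

\begin{cor}\label{cor:turan}
Let $H$ be the $1$-skeleton of a finite $\CAT(0)$ square complex with at least one edge. Then $\exn(n,H)\le v(H)\,n^{3/2}$. If $H$ is not a tree, then $\exn(n,H)=\Theta(n^{3/2})$.
\end{cor}
\begin{proof}
By Example~\ref{ex:cat}, $H$ is a semiframe with no $K_{2,3}$. Choose any root $o$. If $|D(v)|\ge2$, then Lemma~\ref{lem:partners}, applied in $I(o,v)$, gives a second vertex adjacent to all of $D(v)$. Hence $|D(v)|\le2$ for every $v$, and Theorem~\ref{thm:turan} applies with $r=2$. If $H$ is not a tree, then some $D(v)$ has two elements, so $H$ contains a $4$-cycle. The lower bound follows from $\exn(n,C_4)=\Theta(n^{3/2})$ \cite{ERS}.
\end{proof}

\section{Distributive Lattices}\label{sec:lattice}

The \emph{covering graph} of a finite lattice is its undirected Hasse diagram. The \emph{dimension} of a finite distributive lattice is the largest dimension of a cube in its covering graph. In this section we sweep out a lattice of dimension three by planar lattices, which play the part that trees played above. Section~\ref{ssec:shapes} contains the combinatorics of the sweep. Section~\ref{ssec:measure} defines a measure on the homomorphisms of a planar lattice and computes its marginals, and Section~\ref{ssec:columns} proves Theorem~C.

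\subsection{Skew Shapes}\label{ssec:shapes}

We give $\Z^k$ its coordinatewise order and its usual grid graph. A path in $\Z^k$ is \emph{increasing} if each step adds a standard basis vector. A \emph{skew shape} is a set
\[W=\{(j,i)\in\Z^2: j_0\le j\le j_1,\ a_j\le i\le b_j\},\]
where the integers $a_j\le b_j$ are nondecreasing in $j$ and satisfy $a_{j+1}\le b_j$. Its \emph{ends} are its least element $(j_0,a_{j_0})$ and its greatest element $(j_1,b_{j_1})$. Rectangles and increasing paths are skew shapes.

Any two comparable points of $W$ are joined by an increasing path in $W$. To find one, move up whenever this stays in $W$ and does not pass the height of the target, and move right otherwise.

A \emph{corner} of $W$ is a vertex $x$ with exactly two neighbours $u<x<v$ in $W$, such that $u,x,v$ lie in a unit square of $W$.

\begin{lem}\label{lem:corners}
Let $W$ be a skew shape.
\begin{enumerate}
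\item Any skew shape $W'\subset W$ with the same ends is obtained from $W$ by deleting corners one at a time, each intermediate set being a skew shape.
\item There are skew shapes $W_0\subset\dots\subset W_q=W$ and increasing paths $\gamma_k\subset W_k$ joining the ends of $W$, with $W_0=\gamma_0$, having the following property. For each $k\ge1$, the set $W_k\setminus W_{k-1}$ is a single corner $w'$ of $W_k$. If $u<w'<v$ are its neighbours and $w$ is the fourth vertex of its square, then $u,w,v$ are consecutive on $\gamma_{k-1}$, and $\gamma_k$ is obtained by replacing $w$ with $w'$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $a'_j$ and $b'_j$ define $W'$. Suppose that $a_j<a'_j$ for some $j$, and take the largest such $j$. Then $j>j_0$ and
\[a_{j-1}\le a_j<a_j+1\le a'_j\le b'_{j-1}\le b_{j-1}\le b_j.\]
So $W$ contains the square $\{j-1,j\}\times\{a_j,a_j+1\}$. If $j<j_1$, then $a_{j+1}=a'_{j+1}>a_j$. Thus $(j,a_j)$ is a corner, and increasing $a_j$ by one gives a skew shape that still contains $W'$. The case where some $b_j>b'_j$ is symmetric.

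(2) Let $W_0$ be the upper boundary path of $W$, given by $b'_j=b_j$, $a'_{j_0}=a_{j_0}$ and $a'_j=b_{j-1}$ for $j>j_0$. The procedure in (1) reduces $W$ to $W_0$ by deleting only corners of the form $(j,a_j)$. Let the $W_k$ be the resulting shapes, in reverse order, and let $\gamma_k$ be the lower boundary path of $W_k$. Here the lower boundary path of a skew shape is $\{(j,i):a_j\le i\le a_{j+1}\}$, with $a_{j_1+1}$ read as $b_{j_1}$. Restoring the corner $(j,a_j)$ replaces $(j-1,a_j+1)$ by $(j,a_j)$ on this path, as required.
\end{proof}

Call a finite nonempty sublattice of $\Z^k$ \emph{tight} if any two comparable elements are joined by an increasing path within it. The covering graph of a tight sublattice is the subgraph that it induces in $\Z^k$.

\begin{lem}\label{lem:embed}
A finite distributive lattice of dimension at most three is isomorphic to a tight sublattice of $\Z^3$.
\end{lem}
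\begin{proof}
By Birkhoff's theorem \cite{Bir}, it is the lattice of down-sets of a finite poset $P$. An antichain of four elements of $P$ would give a $4$-cube in the covering graph. So by Dilworth's theorem \cite{Dil}, $P$ is a disjoint union of three chains $C_1,C_2,C_3$, possibly empty. The map
\[S\mapsto(|S\cap C_1|,|S\cap C_2|,|S\cap C_3|)\]
is an injective lattice homomorphism. Its image is tight, because one can pass from a down-set to any larger one by adding one element at a time.
\end{proof}

\begin{lem}\label{lem:columns}
Let $L\subset\Z^k\times\Z$ be a tight sublattice. Its projection $B\subset\Z^k$ is a tight sublattice, and for $u\in B$ the \emph{column} $\{i:(u,i)\in L\}$ is an interval $[a_u,b_u]$ of integers. Moreover, the following hold.
\begin{enumerate}
\item If $u\le v$, then $a_u\le a_v$ and $b_u\le b_v$.
\item If $u<v$ are adjacent, then $a_v\le b_u$.
\item If $u<w,w'<v$ are the vertices of a unit square of $B$, then $J=[a_v,b_u]$ is nonempty and is contained in the columns of all four vertices.
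\end{enumerate}
\end{lem}
\begin{proof}
The projection is a lattice homomorphism, and tightness implies that the columns are intervals. If $u\le v$, then the meet of $(u,a_u)$ and $(v,a_v)$ lies over $u$, and the join of $(u,b_u)$ and $(v,b_v)$ lies over $v$. This proves (1).

Now join $(u,a_u)$ to $(v,b_v)$ by an increasing path in $L$. Its projection shows that $B$ is tight. If $u$ and $v$ are adjacent, then the path has a step from some $(u,i)$ to $(v,i)$, so $a_v\le i\le b_u$. This proves (2).

In (3), the join of $(w,a_w)$ and $(w',a_{w'})$ lies over $v$. Hence $a_v\le\max(a_w,a_{w'})\le b_u$, by (2). The containments follow from (1).
\end{proof}

Taking $k=1$ shows that tight sublattices of $\Z^2$ are skew shapes. For $k=2$, parts (1) and (2) show that the part of $L$ lying over an increasing path of $B$ is a skew shape, once its columns are numbered along the path. This identification preserves the induced graphs.

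\subsection{Random Homomorphisms of Skew Shapes}\label{ssec:measure}

For $a,b\in V(G)$ let $Z(a,b)$ be the sum of $1/d(w)$ over the common neighbours $w$ of $a$ and $b$. Let $W$ be a skew shape with ends $s$ and $t$. For a homomorphism $\phi\colon W\to G$ put
\begin{equation}\label{eq:nu}
\nu_W(\phi)=\frac{d(\phi(s))\,d(\phi(t))}{2m}\prod_{x\in W}\frac1{d(\phi(x))}\prod_Q\frac1{Z(\phi(Q^-),\phi(Q^+))}.
\end{equation}
Here $Q$ runs over the unit squares of $W$, and $Q^-$ and $Q^+$ are the least and greatest vertices of $Q$. The denominators are positive since $\phi$ is a homomorphism. If $W$ is a path, then $\nu_W=\mu_W$.

\begin{prop}\label{prop:nu}
For every skew shape $W$, the measure $\nu_W$ is a probability measure with the following properties.
\begin{enumerate}
\item Its marginal on any skew shape $W'\subset W$ is $\nu_{W'}$.
\item Its entropy is $\beta(W)$.
\end{enumerate}
\end{prop}
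\begin{proof}
Let $x$ be a corner with neighbours $u<x<v$. It is not an end, it lies in exactly one square, and it is neither the least nor the greatest vertex of that square. Hence
\begin{equation}\label{eq:corner}
\nu_W(\phi)=\nu_{W-x}(\phi|_{W-x})\,\kappa\bigl(\phi(x)\mid\phi(u),\phi(v)\bigr).
\end{equation}
This $\kappa$ is defined for every homomorphism of $W-x$, because the fourth vertex of the square provides a common neighbour. So the marginal of $\nu_W$ on $W-x$ is $\nu_{W-x}$. By Lemma~\ref{lem:corners}(1), statement (1) holds whenever $W'$ has the same ends as $W$. Taking $W'$ to be a path shows that $\nu_W$ has total mass one.

For a general $W'$, join its ends to the corresponding ends of $W$ by increasing paths in $W$. Together with $W'$ these form a skew shape $W''$ with the same ends as $W$. Suppose that an end $s$ is a leaf, with neighbour $s'$. The two factors involving $d(\phi(s))$ in \eqref{eq:nu} cancel, and summing over $\phi(s)$ produces the factor $d(\phi(s'))$ required of the new end. We may therefore sum out the two paths, one vertex at a time, to pass from $\nu_{W''}$ to $\nu_{W'}$. This proves (1).

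Statement (2) holds for paths by the chain rule. In \eqref{eq:corner}, the images of the increasing path $u,x,v$ form a branching random walk, by (1). So Lemma~\ref{lem:star} shows that restoring a corner increases the entropy by $h-2\delta+\iota$. It increases $\beta$ by the same amount, and (2) follows by induction.
\end{proof}

\subsection{Resampling Columns}\label{ssec:columns}

The following lemma extends the case $k=2$ of Lemma~\ref{lem:star} from a vertex to a column.

\begin{lem}\label{lem:block}
Let $R$ be a rectangle with three columns of $\ell\ge1$ vertices each. Let $X_-,X_0,X_+$ be the images of its columns, in order, under $\nu_R$. Then
\[\Ent(X_0\mid X_-,X_+)\ge\ell h-(3\ell-1)\delta+(2\ell-1)\iota.\]
\end{lem}
\begin{proof}
By Proposition~\ref{prop:nu},
\[\Ent(X_-,X_0,X_+)=3\ell h-(5\ell-3)\delta+(2\ell-2)\iota\]
and $\Ent(X_\pm)=\ell h-(\ell-1)\delta$. Each row of $R$ is mapped by a branching random walk, so the mutual information of $X_-$ and $X_+$ is at least $\iota$. Therefore
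\[\Ent(X_-,X_+)\le2\ell h-(2\ell-2)\delta-\iota,\]
and the lemma follows by subtraction.
\end{proof}

The lower bound is the change in $\beta$ caused by adding $\ell$ vertices and $3\ell-1$ edges. These are the numbers of vertices and edges that meet the middle column.

\begin{thm}\label{thm:lattice}
The covering graph of a finite distributive lattice $L$ of dimension at most three has the entropy property. Hence it satisfies Sidorenko's inequality, and is forcing if $L$ is not a chain.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:embed} we may take $L$ to be a tight sublattice of $\Z^2\times\Z$. Its projection $B\subset\Z^2$ is a skew shape, by Lemma~\ref{lem:columns}. Apply Lemma~\ref{lem:corners}(2) to obtain shapes $B_0\subset\dots\subset B_q=B$ and paths $\gamma_k$. Let $H_k$ be the part of $L$ over $B_k$, and let $F_k\subset H_k$ be the part over $\gamma_k$, regarded as a skew shape. We construct by induction a random homomorphism $\phi\colon H_k\to G$ such that
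\[\Ent(\phi)\ge\beta(H_k)\qquad\text{and}\qquad\phi|_{F_k}\text{ has law }\nu_{F_k}.\]
For $k=0$ we have $H_0=F_0$, and we use Proposition~\ref{prop:nu}.

Suppose that $\phi$ has been constructed on $H_{k-1}$. Let $u<w,w'<v$ be the square across which $\gamma_{k-1}$ moves to $\gamma_k$. The only neighbours of $w'$ in $B_k$ are $u$ and $v$. So the new vertices of $H_k$ are those over $w'$, and every new edge lies in $F_k$.

Let $J=[a_v,b_u]$, as in Lemma~\ref{lem:columns}(3), and let $\ell=|J|$. Form $F\subset F_{k-1}$ by shrinking the column over $w$ to $J$, and form $F'\subset F_k$ by shrinking the column over $w'$ to $J$. In both cases the three columns concerned become
\[[a_u,b_u],\qquad[a_v,b_u],\qquad[a_v,b_v].\]
Thus $F$ and $F'$ are skew shapes, and replacing $w$ by $w'$ identifies them. By Proposition~\ref{prop:nu}(1), $\phi|_F$ has law $\nu_F$. We extend $\phi$ in two steps.

\emph{Step 1: the vertices of $\{w'\}\times J$.} Let $X_-,X_0,X_+$ be the restrictions of $\phi$ to the three columns of the rectangle $R=\{u,w,v\}\times J$. Their joint law is $\nu_R$, by Proposition~\ref{prop:nu}(1). Every edge and every square of $F$ that meets $\{w\}\times J$ is contained in $R$. So by \eqref{eq:nu}, the conditional law of $X_0$ given the rest of $\phi|_F$ depends only on $(X_-,X_+)$.

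Given $\phi|_{H_{k-1}}$, choose the image of $\{w'\}\times J$ according to this conditional law. Then $\phi|_{F'}$ has law $\nu_{F'}$, and $\phi$ is a homomorphism on $H_{k-1}\cup F'$. The entropy has increased by $\Ent(X_0\mid X_-,X_+)$. We have added $\ell$ vertices and $3\ell-1$ edges, so by Lemma~\ref{lem:block} this is at least the increase in $\beta$.

\emph{Step 2: the other vertices over $w'$.} The marginal of $\nu_{F_k}$ on $F'$ is $\nu_{F'}$. Given all values chosen so far, extend $\phi$ to $F_k$ using the conditional law of $\nu_{F_k}$ given $\phi|_{F'}$. Then $\phi|_{F_k}$ has law $\nu_{F_k}$, and $\phi$ is a homomorphism on $H_k$. By Proposition~\ref{prop:nu}(2), the entropy has increased by $\beta(F_k)-\beta(F')$. This equals $\beta(H_k)-\beta(H_{k-1}\cup F')$, since the two differences count the same vertices and edges.

This completes the induction, and $H_q$ is the covering graph of $L$. If $L$ is not a chain, then two distinct maximal chains give a cycle in this graph. The theorem now follows from Proposition~\ref{prop:entropy}.
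\end{proof}

\begin{thebibliography}{99}
\bibitem{Ban} H.-J. Bandelt, Hereditary modular graphs, \emph{Combinatorica} 8 (1988).
\bibitem{Bir} G. Birkhoff, Rings of sets, \emph{Duke Math. J.} 3 (1937).
\bibitem{BJST} D. Brada\v{c}, O. Janzer, B. Sudakov and I. Tomon, The Tur\'an number of the grid, \emph{Bull. Lond. Math. Soc.} 55 (2023).
\bibitem{Che} V. Chepoi, Graphs of some CAT(0) complexes, \emph{Adv. in Appl. Math.} 24 (2000).
\bibitem{CGW} F. R. K. Chung, R. L. Graham and R. M. Wilson, Quasi-random graphs, \emph{Combinatorica} 9 (1989).
\bibitem{CFS} D. Conlon, J. Fox and B. Sudakov, An approximate version of Sidorenko's conjecture, \emph{Geom. Funct. Anal.} 20 (2010).
\bibitem{CKLL} D. Conlon, J. H. Kim, C. Lee and J. Lee, Some advances on Sidorenko's conjecture, \emph{J. Lond. Math. Soc.} 98 (2018).
\bibitem{Dil} R. P. Dilworth, A decomposition theorem for partially ordered sets, \emph{Ann. of Math.} 51 (1950).
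\bibitem{Erd} P. Erd\H{o}s, Some recent results on extremal problems in graph theory, in \emph{Theory of Graphs (Rome, 1966)}, 1967.
\bibitem{ERS} P. Erd\H{o}s, A. R\'enyi and V. T. S\'os, On a problem of graph theory, \emph{Studia Sci. Math. Hungar.} 1 (1966).
\bibitem{GJLX} J. Gao, O. Janzer, H. Liu and Z. Xu, Extremal number of graphs from geometric shapes, arXiv:2303.13380.
\bibitem{Hat} H. Hatami, Graph norms and Sidorenko's conjecture, \emph{Israel J. Math.} 175 (2010).
\bibitem{Hod} N. Hoda, Quadric complexes, \emph{Michigan Math. J.} 69 (2020).
\bibitem{Kar} A. V. Karzanov, Metrics with finite sets of primitive extensions, \emph{Ann. Comb.} 2 (1998).
\bibitem{KLL} J. H. Kim, C. Lee and J. Lee, Two approaches to Sidorenko's conjecture, \emph{Trans. Amer. Math. Soc.} 368 (2016).
\bibitem{KR} S. Kopparty and B. Rossman, The homomorphism domination exponent, \emph{European J. Combin.} 32 (2011).
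\bibitem{LS} J. L. X. Li and B. Szegedy, On the logarithmic calculus and Sidorenko's conjecture, arXiv:1107.1153.
\bibitem{OAI} OpenAI, A counterexample to Sidorenko's conjecture, preprint, September 2026, github.com/openai/math.
\bibitem{Sid} A. Sidorenko, A correlation inequality for bipartite graphs, \emph{Graphs Combin.} 9 (1993).
\bibitem{Sze} B. Szegedy, An information theoretic approach to Sidorenko's conjecture, arXiv:1406.6738.
\bibitem{WY} L. Wang and C. Yang, The Tur\'an number of the Cartesian product of trees via star-flip, arXiv:2607.28295.
\end{thebibliography}
\end{document}
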